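\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bx}{{\bf x}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\fp}{{\mathfrak{p}}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\leg}[2]{\left( \frac{#1}{#2} \right)}

\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}

\begin{document}

\title[Totally positive units in even degree]{Totally real fields of even degree with totally positive fundamental units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every even $n \geq 4$, we construct infinitely many totally real fields of
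degree $n$, with Galois group $S_{n}$, in which every unit is totally positive
or totally negative. More generally, each unit signature rank from $1$ to $n/2$
is attained by infinitely many such fields.

Adding an argument from genus theory, we find that every rank from $1$ to $n$
occurs infinitely often among totally real fields of degree $n$ when $n$ is even
and its odd part is at most $15$. The corresponding problem in odd degree
$n \geq 5$ is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Signatures of units}
Let $\bbK$ be a totally real number field of degree $n$, with real embeddings
$\sigma_{1}, \ldots, \sigma_{n}$. We write $\cO_{\bbK}$ for its ring of integers,
$\cU_{\bbK}$ for its unit group, and $h(\bbK)$ and $h^{+}(\bbK)$ for its class
number and narrow class number. We call $\bbK$ an {\it $S_{n}$-field} if its
normal closure has Galois group $S_{n}$ over $\bbQ$.

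\begin{definition}
The {\it signature} of $\alpha \in \bbK^{*}$ is the vector in $\bbF_{2}^{n}$ whose
$i$-th entry is $1$ exactly when $\sigma_{i}(\alpha)<0$. The signatures of the
units form a subspace of $\bbF_{2}^{n}$. Its dimension, $s(\bbK)$, is the
{\it signature rank} of $\bbK$.
\end{definition}

Since $-1$ is a unit, $1 \leq s(\bbK) \leq n$, and
\begin{equation}
\label{eq:narrow}
h^{+}(\bbK) = 2^{n-s(\bbK)} h(\bbK).
\end{equation}
We have $s(\bbK)=1$ precisely when $\bbK$ has a system of fundamental units
that are all totally positive.

The basic problem is to decide, for a given degree, which ranks occur infinitely
often, and in particular whether rank $1$ does. In degree $2$, it suffices for
rank $1$ that some prime congruent to $3 \bmod 4$ ramify. Breen, Varma and Voight
\cite{BVV}, with an appendix by Elkies, found infinitely many cyclic cubic fields
of rank $1$. Dummit and Kisilevsky \cite{DK} gave infinite families of biquadratic
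fields of each rank from $1$ to $4$, and showed that $n-s(\bbK)$ is unbounded
among multiquadratic fields. We know of no earlier infinite family of rank $1$
in any fixed degree above $4$.

Such fields appear to be very scarce. Their scarcity prompted the heuristics of
Dummit and Voight \cite{DV} for odd degree, which predict that about one totally
real quintic field in five million has rank $1$. There is also a structural
constraint. By a theorem of Armitage and Fr\"{o}hlich \cite{AF}, the class group of
$\bbK$ has $2$-rank at least $\lceil n/2 \rceil - s(\bbK)$, so no rank below
$n/2$ can be found among fields of odd class number.

We solve the problem for rank $1$, and for the whole lower half of the range,
in every even degree.

\begin{theorem}
\label{thm:main}
Let $n \geq 4$ be even and let $1 \leq s \leq n/2$. There are infinitely many
totally real $S_{n}$-fields $\bbK$ of degree $n$ with $s(\bbK)=s$.
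\end{theorem}

Taking $s=1$ and using \eqref{eq:narrow} gives the following.

\begin{corollary}
\label{cor:positive}
For every even $n \geq 4$, infinitely many totally real $S_{n}$-fields $\bbK$ of
degree $n$ have a totally positive system of fundamental units, and so satisfy
$h^{+}(\bbK)=2^{n-1}h(\bbK)$.
\end{corollary}

\begin{note}
The proof does not determine the unit group. We make certain primes totally
ramified, which forces every unit to be a square modulo the prime ideals above
them. Hilbert reciprocity turns these residue conditions into conditions on
signs, and the Chinese Remainder Theorem lets us impose all of them on one field.

Two ingredients are borrowed. Prescribing the values of a polynomial at rational
points, in order to obtain units or ideals that are perfect powers, is the method
of Ankeny, Brauer and Chowla \cite{ABC} and of Nakano \cite{Nak}. The use of
ramified primes to control the residues of unknown units comes from genus theory;
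see also Yamamoto \cite{Yam}.
\end{note}

\begin{note}
For $s=1$, the only results that we need on the distribution of primes are
Dirichlet's theorem and the existence of completely split primes. For $s \geq 2$,
we also use a theorem of Green and Tao \cite{GT} on linear forms in primes.
\end{note}

\subsection{Larger signature ranks}
The upper half of the range can be reached by classical methods, in the spirit
of \cite{CH}, once a suitable field of half the degree is available.

\begin{theorem}
\label{thm:upper}
Let $n$ be even, and suppose that some totally real field of degree $n/2$ has odd
narrow class number. For each $s$ with $n/2 \leq s \leq n$, there are infinitely
many totally real fields $\bbK$ of degree $n$ with $s(\bbK)=s$.
\end{theorem}

Together, the two theorems give a complete answer in infinitely many degrees.

\begin{corollary}
\label{cor:all}
Let $n$ be an even integer whose odd part is at most $15$; for instance, any even
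$n \leq 32$. Each of $1, 2, \ldots, n$ is the signature rank of infinitely many
totally real fields of degree $n$.
\end{corollary}

\begin{note}
The proof of Theorem~\ref{thm:main} does not extend to odd $n$. It uses elements
that are squares at the primes above $2$ and have odd order only above totally
ramified primes $p \equiv 1 \bmod 8$. For odd $n$, multiplying such an element by
those primes $p$ makes its order even everywhere without changing its signature.
Hilbert reciprocity then makes all these signatures orthogonal to one another,
so they impose at most $(n-1)/2$ independent conditions on the units.
\end{note}

Three questions remain. Are there infinitely many totally real fields of rank
$1$ in degree $5$, or in any larger odd degree? In even degree, do the fields of
rank $1$ make up a positive proportion of all $S_{n}$-fields? Is there a totally
real field with odd narrow class number in every odd degree? A positive answer to
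the last question would extend Corollary~\ref{cor:all} to all even $n$.

\section{Preliminary Lemmas for Theorem~\ref{thm:main}}
\label{sect:2}

We begin with the two facts that control the units.

\begin{lemma}
\label{lem:ramified}
Let $\bbK$ be a number field of degree $n$, let $\ell$ be an odd prime with
$\ell\cO_{\bbK}=\fp^{n}$ for a prime ideal $\fp$, and let $u \in \cU_{\bbK}$.

\noindent
{\rm (i)} If $\ell \equiv n+1 \bmod 2n$, then $\cN_{\bbK/\bbQ}(u)=1$.

\noindent
{\rm (ii)} If $\ell \equiv 1 \bmod 2n$ and $\cN_{\bbK/\bbQ}(u)=1$, then $u$ is a
square modulo $\fp$.
\end{lemma}

\begin{proof}
The residue field of $\fp$ is $\bbF_{\ell}$, so $u \equiv c \bmod \fp$ for some
$c \in \bbZ$ prime to $\ell$. Multiplication by $u-c$ is nilpotent on
$\cO_{\bbK}/\ell\cO_{\bbK}$. Hence $\cN_{\bbK/\bbQ}(u) \equiv c^{n} \bmod \ell$.

In (i), the integer $(\ell-1)/n$ is odd, so $-1$ is not an $n$-th power modulo
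$\ell$. In (ii), we have
$c^{(\ell-1)/2} = \left( c^{n} \right)^{(\ell-1)/(2n)} \equiv 1 \bmod \ell$.
\end{proof}

\begin{lemma}
\label{lem:hilbert}
Let $\bbK$ be totally real, $u \in \cU_{\bbK}$ and $\gamma \in \bbK^{*}$.
Suppose that:

\noindent
{\rm (a)} $\gamma$ is a square in the completion $\bbK_{\fp}$ for every $\fp \mid 2$,

\noindent
{\rm (b)} for every $\fp \nmid 2$, either $\ord_{\fp}(\gamma)$ is even or $u$ is a
square modulo $\fp$.

Then the number of real embeddings at which $\gamma$ and $u$ are both negative
is even.
\end{lemma}

\begin{proof}
The quadratic Hilbert symbols $(\gamma,u)_{v}$ have product $1$ over all places
$v$ of $\bbK$ \cite[Chapter~VI, \S8]{Neu}. By (a), the symbols above $2$ equal $1$.
For $\fp \nmid 2$, the symbol is the quadratic character of $u$ modulo $\fp$
raised to the power $\ord_{\fp}(\gamma)$, and this equals $1$ by (b). At a real
place, the symbol is $-1$ exactly when both entries are negative.
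\end{proof}

For the rest of this section and in the next, we fix $n=2m \geq 4$ and
$1 \leq s \leq m$. Put $W=(2n)!$, which is divisible by $8$ and by $2n$, and put
$$
I=\{1,3,\ldots,n-1\}, \qquad J=\{2s,2s+2,\ldots,n\}.
$$
Let $I_{0}=\{1,3,\ldots,2s-1\}$ if $s \geq 2$, and let $I_{0}$ be empty if $s=1$.
Every element of $I_{0}$ is smaller than every element of $J$. Set $\delta_{i}=0$
for odd $i$ and $\delta_{i}=1$ for even $i$.

To control the Galois group and the norms of the units, we use the polynomials
$$
g_{1}(X)=X^{2}\left( X^{n-2}-1 \right), \qquad g_{2}(X)=X^{n-1}(X-1), \qquad
g_{3}(X)=X^{n}.
$$

\begin{lemma}
\label{lem:aux}
There are distinct primes $q_{1}, q_{2}, q_{3}>2n$, with
$q_{3} \equiv n+1 \bmod 2n$ and $q_{3}$ as large as we please, such that for
$t=1,2,3$,
$$
g_{t}(X)+q_{t}-1=\prod_{i=1}^{n} \left( X-\xi_{t,i} \right),
$$
where $\xi_{t,1}, \ldots, \xi_{t,n} \in \bbZ_{q_{t}}$ are distinct modulo $q_{t}$.
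\end{lemma}

\begin{proof}
The non-zero critical points of $g_{1}$ satisfy $x^{n-2}=2/n$, and that of $g_{2}$
is $1-1/n$. So all critical values of $g_{1}$ and $g_{2}$ have absolute value less
than $1$. Thus $g_{1}-1$ and $g_{2}-1$ have no repeated roots, and each splits
into distinct linear factors modulo infinitely many primes. The same holds for
$g_{3}-1$ modulo any prime $q_{3} \equiv n+1 \bmod 2n$, and there are infinitely
many of these because $\gcd(n+1,2n)=1$. Hensel's lemma now gives the factorisations.
\end{proof}

We fix such $q_{1}, q_{2}, q_{3}$. When $s \geq 2$, we also need the following result.

\begin{lemma}
\label{lem:gt}
Let $\psi_{1}, \ldots, \psi_{T}$ be non-constant polynomials of degree one in
$\bbZ \left[ X_{1}, \ldots, X_{n} \right]$, with homogeneous parts
$\dot{\psi}_{1}, \ldots, \dot{\psi}_{T}$. Suppose that:

\noindent
{\rm (a)} for each $k$, the $\dot{\psi}_{l}$ with $l \neq k$ can be divided into two
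sets, neither of which has $\dot{\psi}_{k}$ in its linear span,

\noindent
{\rm (b)} for each prime $\ell$, there is $\bx \in \bbZ^{n}$ with
$\ell \nmid \psi_{1}(\bx) \cdots \psi_{T}(\bx)$,

\noindent
{\rm (c)} the $\dot{\psi}_{k}$ are all positive at some point of $\bbR^{n}$.

Then $\psi_{1}(\bx), \ldots, \psi_{T}(\bx)$ are all positive primes for some
$\bx \in \bbZ^{n}$.
\end{lemma}

\begin{proof}
Condition (a) says that the system has complexity at most one. For such systems
the statement is Corollary~1.9 of \cite{GT}, which is unconditional in this case.
Systems of this kind were treated earlier by Balog \cite{Bal}.
\end{proof}

We now choose the points at which our polynomial will be prescribed, together
with the primes that will be totally ramified.

\begin{lemma}
\label{lem:points}
There are integers $a_{1}<\cdots<a_{n}$ and distinct primes $p_{j}$ $(j \in J)$
with the following properties.

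\noindent
{\rm (a)} $a_{i} \equiv \delta_{i} \bmod W$ and $a_{i} \equiv \xi_{t,i} \bmod q_{t}^{2}$
for all $i$ and $t$.

\noindent
{\rm (b)} $p_{j} \equiv 1 \bmod W$, $p_{j} \equiv -1 \bmod q_{1}q_{2}q_{3}$, and
$p_{k}$ is a quadratic residue modulo $p_{j}$ for $k \neq j$.

\noindent
{\rm (c)} $a_{1}, \ldots, a_{n}$ are distinct modulo each $p_{j}$, and
$\left( a_{i}-a_{j} \right)^{n} \equiv 1 \bmod p_{j}$ for $i \in I_{0}$ and $j \in J$.

\noindent
{\rm (d)} If $i \in I$, $j \in J$ and $\ell$ is an odd prime dividing $a_{i}-a_{j}$,
then $\leg{-p_{j}}{\ell}=1$.

\noindent
{\rm (e)} If $j,k \in J$ are distinct and $\ell$ is an odd prime dividing
$a_{j}-a_{k}$, then $\leg{p_{j}p_{k}}{\ell}=1$.
\end{lemma}

\begin{proof}
Suppose first that $s=1$. Take any $a_{1}<\cdots<a_{n}$ satisfying (a). Let $Q$ be
the product of the primes greater than $2n$ that divide
$q_{1}q_{2}q_{3} \prod_{i<k} \left( a_{k}-a_{i} \right)$. By Dirichlet's theorem,
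we can choose the $p_{k}$ in increasing order of $k$ so that
$$
p_{k} \equiv 1 \bmod W, \qquad p_{k} \equiv -1 \bmod Q, \qquad
p_{k} \equiv 1 \bmod p_{j} \quad (j \in J, \ j<k).
$$
Quadratic reciprocity gives (b). Since $p_{j} \nmid WQ$ and $I_{0}$ is empty, (c)
holds. In (d), $a_{i}-a_{j}$ is prime to $W$, so $\ell \mid Q$ and
$-p_{j} \equiv 1 \bmod \ell$. In (e), $\ell \mid WQ$, so
$p_{j} \equiv p_{k} \equiv \pm 1 \bmod \ell$.

Now suppose that $s \geq 2$. This time we choose the primes first, by the same
three congruences but with $Q=q_{1}q_{2}q_{3}$. Then (b) holds. Put
$M=W^{2}Q^{2}\prod_{j \in J}p_{j}$. By the Chinese Remainder Theorem, there are
integers $r_{1}, \ldots, r_{n}$ with
$$
r_{i} \equiv Wi+\delta_{i} \bmod W^{2}, \qquad r_{i} \equiv \xi_{t,i} \bmod q_{t}^{2},
$$
which are distinct modulo each $p_{j}$ and satisfy the following conditions
modulo $p_{j}$:
\begin{itemize}
\item $r_{j} \equiv 0$;
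\item $r_{i}$ is a quadratic non-residue if $i \in I$ and $i>j$;
\item $r_{i}$ is a non-zero quadratic residue for all other $i \neq j$;
\item $r_{i}^{n} \equiv 1$ for $i \in I_{0}$.
\end{itemize}
These conditions are compatible. Indeed, $2n \mid p_{j}-1$, so there are at least
$n$ residues and $n$ non-residues, and there are $n$ distinct $n$-th roots of
unity, all of them residues. Also, $i<j$ for $i \in I_{0}$.

For $i<k$, put $d_{ik}=W(k-i)$ if $k-i$ is even and $d_{ik}=1$ otherwise, and define
$$
\psi_{ik}(\bx)=\frac{r_{k}-r_{i}+M \left( x_{k}-x_{i} \right)}{d_{ik}}.
$$
These polynomials have integer coefficients. Since $(k-i)^{2} \mid W$, every prime
dividing $W$ also divides $W/(k-i)$. If $k-i$ is even, then
$\psi_{ik}(\bx) \equiv 1 \bmod W/(k-i)$. If $k-i$ is odd, then
$\psi_{ik}(\bx) \equiv \pm 1 \bmod W$. The $r_{i}$ are also distinct modulo each
$q_{t}$ and each $p_{j}$. So all values of the $\psi_{ik}$ are prime to $M$.

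We check the hypotheses of Lemma~\ref{lem:gt}. Given $\psi_{ik}$, divide the other
polynomials into those that involve $x_{i}$ and those that do not. No member of
the first set involves $x_{k}$, so hypothesis (a) holds. Hypothesis (b) has just
been checked for $\ell \mid M$. Any other prime $\ell$ exceeds $2n$, so the numbers
$r_{i}+Mx_{i}$ can be made distinct modulo $\ell$. For hypothesis (c), take
$x_{1}<\cdots<x_{n}$.

We thus obtain $\bx$ for which all the numbers $\ell_{ik}=\psi_{ik}(\bx)$ are
prime. Put $a_{i}=r_{i}+Mx_{i}$. Then $a_{k}-a_{i}=d_{ik}\ell_{ik}>0$ for $i<k$,
and properties (a) and (c) hold.

In (d), $\ell=\left| a_{i}-a_{j} \right|$. As $p_{j} \equiv 1 \bmod 4$, we have
$\leg{-p_{j}}{\ell}=\leg{-1}{\ell}\leg{\ell}{p_{j}}$. If $i<j$, then
$\ell \equiv 1 \bmod 4$ and $\ell \equiv -r_{i} \bmod p_{j}$, so both factors are
$1$. If $i>j$, then $\ell \equiv -1 \bmod 4$ and $\ell \equiv r_{i} \bmod p_{j}$,
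so both factors are $-1$.

In (e), we may assume that $j<k$. If $\ell \mid d_{jk}$, then $\ell \mid W$ and
$p_{j}p_{k} \equiv 1 \bmod \ell$. Otherwise $\ell=\ell_{jk}$. Every prime dividing
$W$ is a residue modulo $p_{j}$ and $p_{k}$, and hence so is $d_{jk}$. The number
$d_{jk}\ell_{jk}=a_{k}-a_{j}$ is congruent to $r_{k}$ modulo $p_{j}$ and to
$-r_{j}$ modulo $p_{k}$, so it too is a residue modulo both primes. Therefore
$\leg{\ell}{p_{j}}=\leg{\ell}{p_{k}}=1$, and (e) follows by reciprocity.
\end{proof}

Fix these points and primes. Put $c_{i}=1$ for $i \in I$ and $c_{j}=-p_{j}$ for
$j \in J$, and let
$$
\Delta=\prod_{i<k} \left( a_{k}-a_{i} \right), \qquad
\Pi(X)=\prod_{i=1}^{n} \left( X-a_{i} \right), \qquad
L_{i}(X)=\prod_{k \neq i} \frac{X-a_{k}}{a_{i}-a_{k}}.
$$
Note that $\Delta L_{i} \in \bbZ[X]$. Let $\cS$ be the set of primes dividing
$W\Delta q_{1}q_{2}q_{3}\prod_{j \in J}p_{j}$.

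\begin{lemma}
\label{lem:local}
For each $\ell \in \cS$, there is a monic $f_{\ell} \in \bbZ_{\ell}[X]$ of degree
$n$ such that:

\noindent
{\rm (i)} $f_{\ell} \left( a_{i} \right)=1$ for $i \in I_{0}$,

\noindent
{\rm (ii)} $f_{\ell} \left( a_{i} \right)/c_{i}$ is the square of a unit of
$\bbZ_{\ell}$ for $i \in I \cup J$,

\noindent
{\rm (iii)} $f_{q_{t}} \equiv g_{t}+q_{t} \bmod q_{t}^{2}$ and
$f_{p_{j}} \equiv \left( X-a_{j} \right)^{n} \bmod p_{j}$.
\end{lemma}

\begin{proof}
The labels (a)--(e) refer to Lemma~\ref{lem:points}.

For $\ell=q_{t}$, take $f_{\ell}=1+\Pi$. It has the value $1$ at every $a_{i}$, and
$c_{i} \equiv 1 \bmod q_{t}$ by (b). So (i) and (ii) hold, and (iii) follows from
(a) and Lemma~\ref{lem:aux}.

For $\ell=p_{j}$, take
$$
f_{\ell}=\left( X-a_{j} \right)^{n}-p_{j}
+\sum_{i \in I_{0}} \left( 1+p_{j}-\left( a_{i}-a_{j} \right)^{n} \right) L_{i}(X).
$$
By (c), the $L_{i}$ lie in $\bbZ_{\ell}[X]$ and their multipliers are divisible by
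$p_{j}$. This gives (iii). Evaluating, we obtain (i) and
$f_{\ell} \left( a_{j} \right)=c_{j}$. For the other $i \in I \cup J$, the value
$f_{\ell} \left( a_{i} \right) \equiv \left( a_{i}-a_{j} \right)^{n}$ is a non-zero
square modulo $p_{j}$, because $n$ is even. So is $c_{i}$, by (b). This proves (ii).

For the remaining primes, put $P(X)=\prod_{i \in I} \left( X-a_{i} \right)$ and take
$f_{\ell}=1+PH$, where $H \in \bbZ_{\ell}[X]$ is monic of degree $m$. Then
$f_{\ell} \left( a_{i} \right)=1$ for all $i \in I$, and it remains to choose $H$
so that (ii) holds for $j \in J$.

For $\ell=2$, let $H=X^{m}-3$. By (a), $a_{j} \equiv P \left( a_{j} \right) \equiv 1 \bmod 8$.
Hence $f_{2} \left( a_{j} \right) \equiv -1 \equiv c_{j} \bmod 8$, as required.

For odd $\ell$, group the $a_{j}$ $(j \in J)$ by their residue classes modulo $\ell$.
Suppose that such a class contains some $a_{i}$ with $i \in I$. Then
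$f_{\ell} \left( a_{j} \right) \equiv 1 \bmod \ell$ for any $H$, and $c_{j}$ is a
residue by (d). On each other class, $P$ is non-zero modulo $\ell$, and by (e) all
the $c_{j}$ belonging to the class have the same quadratic character. We prescribe
the value of $H$ modulo $\ell$ on that class so that $f_{\ell}$ is congruent there
to one of these $c_{j}$. There are at most $m$ classes, so a monic polynomial of
degree $m$ takes the prescribed values.
\end{proof}

The next lemma joins the local polynomials together. The leading coefficient is
kept free until the last step, where it is used to avoid repeated roots.

\begin{lemma}
\label{lem:global}
There are a polynomial $f \in \bbZ[X]$ of degree $n$, with positive odd leading
coefficient, and non-zero integers $y_{i}$ $(i \in I \cup J)$, divisible by no
prime in $\cS$, such that:

\noindent
{\rm (i)} $f \left( a_{i} \right)>0$ for odd $i$ and $f \left( a_{i} \right)<0$ for even $i$,

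\noindent
{\rm (ii)} $f \left( a_{i} \right)=c_{i}y_{i}^{2}$ for $i \in I \cup J$, with
$y_{i}=1$ for $i \in I_{0}$,

\noindent
{\rm (iii)} $\gcd \left( y_{i}, f' \left( a_{i} \right) \right)=1$ for $i \in I \cup J$,

\noindent
{\rm (iv)} $f \equiv g_{t}+q_{t} \bmod q_{t}^{2}$ for $t=1,2,3$, and
$f \equiv \left( X-a_{j} \right)^{n} \bmod p_{j}$ for $j \in J$.
\end{lemma}

\begin{proof}
For $\ell \in \cS$, put $e_{\ell}=\ord_{\ell}(\Delta)+2$. We choose integers
$b_{1}, \ldots, b_{n}$ with
\begin{equation}
\label{eq:values}
b_{i} \equiv f_{\ell} \left( a_{i} \right) \bmod \ell^{e_{\ell}}
\qquad \mbox{for all $\ell \in \cS$}.
\end{equation}
For $i \in I_{0}$, take $b_{i}=y_{i}=1$. For the other $i \in I \cup J$, take
$b_{i}=c_{i}y_{i}^{2}$, where $y_{i}$ is congruent modulo each $\ell^{e_{\ell}}$ to a
square root of $f_{\ell} \left( a_{i} \right)/c_{i}$. These choices are possible by
Lemma~\ref{lem:local}. For even $i \notin J$, take any negative solution of
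\eqref{eq:values}.

Put $R=\sum_{i} b_{i}L_{i}$. For $\ell \in \cS$, we have
$f_{\ell}=\Pi+\sum_{i} f_{\ell} \left( a_{i} \right) L_{i}$, so \eqref{eq:values} gives
$$
\Pi+R-f_{\ell} \in \ell^{2}\bbZ_{\ell}[X].
$$
For $\ell \notin \cS$, each $L_{i}$ lies in $\bbZ_{\ell}[X]$. Hence $R \in \bbZ[X]$.

Let $f=A\Pi+R$, where $A$ is a positive integer with $A \equiv 1 \bmod \ell^{2}$ for
all $\ell \in \cS$. Then $f \left( a_{i} \right)=b_{i}$ and
$f \equiv f_{\ell} \bmod \ell^{2}$, which gives (i), (ii) and (iv).

Finally, let $\ell$ be a prime dividing some $y_{i}$. Then $\ell \notin \cS$, so
$\ell>2n$ and $\ell \nmid \Pi' \left( a_{k} \right)$ for every $k$. Thus
$f' \left( a_{k} \right)=A\Pi' \left( a_{k} \right)+R' \left( a_{k} \right)$ is
divisible by $\ell$ for just one class of $A$ modulo $\ell$. At most $n$ classes are
excluded as $k$ varies. The Chinese Remainder Theorem gives an $A$ that avoids
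them for all of these finitely many $\ell$, and then (iii) holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sect:3}

Let $f$ be as in Lemma~\ref{lem:global}, let $\theta$ be a root of $f$ and put
$\bbK=\bbQ(\theta)$.

\subsection{The field}
By Lemma~\ref{lem:global}(iv), $f$ is an Eisenstein polynomial at $q_{3}$. So $\bbK$
has degree $n$ and $q_{3}$ is totally ramified in it. As $q_{3}$ may be taken
arbitrarily large, the construction yields infinitely many fields. By parts (ii)
and (iv) of the same lemma, $f \left( X+a_{j} \right)$ is an Eisenstein polynomial
at $p_{j}$. So each $p_{j}$ is totally ramified as well.

Put $k_{1}=2$ and $k_{2}=n-1$. For $t=1,2$, Hensel's lemma factors $f$ over
$\bbZ_{q_{t}}$, up to a unit, into monic polynomials congruent to $X^{k_{t}}$ and
$X^{n-k_{t}}-1$ modulo $q_{t}$. The second factor has no repeated roots modulo
$q_{t}$. The first is Eisenstein, since $f(0) \equiv q_{t} \bmod q_{t}^{2}$. As
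$q_{t}>n$, an inertia group at $q_{t}$ is tame, and so it is generated by a
$k_{t}$-cycle. The Galois group of $f$ is therefore transitive and contains a
transposition and an $(n-1)$-cycle. Hence it is $S_{n}$.

By Lemma~\ref{lem:global}(i) and the positivity of the leading coefficient, $f$
has $n$ real roots, which satisfy
$$
a_{1}<\theta_{1}<a_{2}<\theta_{2}<\cdots<a_{n}<\theta_{n}.
$$
So $\bbK$ is totally real. We number its embeddings so that
$\sigma_{i}(\theta)=\theta_{i}$.

\subsection{The elements $a_{i}-\theta$}
Let $\fp$ be a prime ideal of $\bbK$ above the rational prime $\ell$. If
$\ord_{\fp}(\theta)<0$, then
\begin{equation}
\label{eq:pole}
\ord_{\fp} \left( a_{i}-\theta \right)=\ord_{\fp}(\theta) \qquad \mbox{for every $i$}.
\end{equation}

Suppose instead that $\ord_{\fp}(\theta) \geq 0$, and let $i \in I \cup J$. Write
$f(X)=f \left( a_{i} \right)+\left( X-a_{i} \right)G(X)$ with $G \in \bbZ[X]$. Then
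$G \left( a_{i} \right)=f' \left( a_{i} \right)$ and
\begin{equation}
\label{eq:factor}
\left( a_{i}-\theta \right)G(\theta)=c_{i}y_{i}^{2}.
\end{equation}
If $\ell \nmid c_{i}y_{i}$, this shows that $\ord_{\fp} \left( a_{i}-\theta \right)=0$.
If $\ell \mid y_{i}$ and $\ord_{\fp} \left( a_{i}-\theta \right)>0$, then
$G(\theta) \equiv f' \left( a_{i} \right) \not\equiv 0 \bmod \fp$ by
Lemma~\ref{lem:global}(iii). Since $\ell \nmid c_{i}$, we then have
$\ord_{\fp} \left( a_{i}-\theta \right)=2\,\ord_{\fp} \left( y_{i} \right)$. So
$\ord_{\fp} \left( a_{i}-\theta \right)$ is even unless $i \in J$ and $\ell=p_{i}$.

Now let $i$ and $i+2$ both lie in $I$ or both lie in $J$, and put
$$
\gamma_{i}=\left( a_{i}-\theta \right)\left( a_{i+2}-\theta \right).
$$
By \eqref{eq:pole} and the previous paragraph, $\gamma_{i}$ has even order at every
prime ideal that does not lie above one of the $p_{j}$. It is negative at
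$\sigma_{i}$ and $\sigma_{i+1}$ and positive at the other embeddings.

Let $\fp \mid 2$. The leading coefficient of $f$ and the number $c_{i}y_{i}^{2}$ are
odd. So $\theta$ is integral at $\fp$, and $a_{i}-\theta$ is a unit there by
\eqref{eq:factor}. Since $8 \mid a_{i+2}-a_{i}$, the quotient
$$
\frac{\gamma_{i}}{\left( a_{i}-\theta \right)^{2}}=1+\frac{a_{i+2}-a_{i}}{a_{i}-\theta}
$$
is congruent to $1$ modulo $8$ in the valuation ring of $\bbK_{\fp}$. By Hensel's
lemma it is a square. Hence $\gamma_{i}$ is a square in $\bbK_{\fp}$.

\subsection{The upper bound}
Let $u \in \cU_{\bbK}$ have signature $\left( \epsilon_{1}, \ldots, \epsilon_{n} \right)$.
Lemma~\ref{lem:ramified}(i), applied to $q_{3}$, shows that $u$ has norm $1$. That is,
\begin{equation}
\label{eq:norm}
\epsilon_{1}+\cdots+\epsilon_{n}=0.
\end{equation}
Lemma~\ref{lem:ramified}(ii) then shows that $u$ is a square modulo the prime ideal
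above each $p_{j}$. So Lemma~\ref{lem:hilbert} applies to $u$ and each $\gamma_{i}$.
It gives $\epsilon_{i}=\epsilon_{i+1}$ for all odd $i \leq n-3$ and for all even $i$
with $2s \leq i \leq n-2$. The relations with $i$ odd, together with \eqref{eq:norm},
also give $\epsilon_{n-1}=\epsilon_{n}$.

The signature of $u$ is therefore constant on each of the $s$ blocks
\begin{equation}
\label{eq:blocks}
\{1,2\}, \quad \{3,4\}, \quad \ldots, \quad \{2s-3,2s-2\}, \quad \{2s-1,2s,\ldots,n\}.
\end{equation}
Hence $s(\bbK) \leq s$. This completes the proof when $s=1$.

\subsection{The lower bound}
Let $s \geq 2$. For $i=1,3,\ldots,2s-3$, put
$$
\eta_{i}=\frac{a_{i}-\theta}{a_{i+2}-\theta}.
$$
Both $i$ and $i+2$ lie in $I_{0}$, so $f \left( a_{i} \right)=f \left( a_{i+2} \right)=1$.
By \eqref{eq:pole} and \eqref{eq:factor}, $\eta_{i}$ has order $0$ at every prime
ideal, and so it is a unit. It is negative at $\sigma_{i}$ and $\sigma_{i+1}$ only.
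Thus the signatures of $-1, \eta_{1}, \eta_{3}, \ldots, \eta_{2s-3}$ span all the
vectors that are constant on the blocks \eqref{eq:blocks}. Therefore $s(\bbK)=s$,
and Theorem~\ref{thm:main} is proved.

\section{Preliminary Lemmas for Theorem~\ref{thm:upper}}

\begin{lemma}
\label{lem:chevalley}
Let $\bbK/\bbL$ be a quadratic extension of totally real fields in which exactly $t$
prime ideals of $\bbL$ ramify, and write $\cN=\cN_{\bbK/\bbL}$. The number of ideal
classes of $\bbK$ fixed by the Galois group, and the number of ideal classes that
contain a fixed ideal, are respectively
$$
\frac{2^{t-1}h(\bbL)}{\left[ \cU_{\bbL}:\cU_{\bbL} \cap \cN\bbK^{*} \right]}
\qquad \mbox{and} \qquad
\frac{2^{t-1}h(\bbL)}{\left[ \cU_{\bbL}:\cN\cU_{\bbK} \right]}.
$$
\end{lemma}

\begin{proof}
These are Chevalley's ambiguous class number formulas; see \cite{Lem}.
\end{proof}

\begin{lemma}
\label{lem:quadratic}
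Let $\bbL$ be a totally real field of degree $m$ with $h^{+}(\bbL)$ odd, and let
$1 \leq t \leq m+1$. There are infinitely many totally real quadratic extensions
$\bbK$ of $\bbL$ with $s(\bbK)=2m-t+1$. For $t=1$, they can be chosen with
$h^{+}(\bbK)$ odd.
\end{lemma}

\begin{proof}
By \eqref{eq:narrow}, $h(\bbL)$ is odd and $\bbL$ has units of every signature. Let
$\tau_{1}, \ldots, \tau_{m}$ be the real embeddings of $\bbL$.

Every ray class contains infinitely many prime ideals. So we can choose
$\pi_{1}, \ldots, \pi_{t} \in \cO_{\bbL}$, congruent to $1$ modulo $8$ and generating
distinct prime ideals, with the following signs. For $i<t$, the element $\pi_{i}$ is
negative at $\tau_{i}$ only, while $\pi_{t}$ is negative exactly at
$\tau_{1}, \ldots, \tau_{t-1}$. The field
$\bbK=\bbL \left( \sqrt{\pi_{1} \cdots \pi_{t}} \right)$ is totally real, and the
primes of $\bbL$ that ramify in it are exactly the $\left( \pi_{i} \right)$. Varying
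$\pi_{t}$ gives infinitely many such fields.

Let $V$ be the group of units of $\bbL$ that are positive at
$\tau_{1}, \ldots, \tau_{t-1}$. It has index $2^{t-1}$ in $\cU_{\bbL}$. Since
$\left( \pi_{i} \right)$ ramifies, each $u \in \cN\cU_{\bbK}$ is a square modulo
$\pi_{i}$. Lemma~\ref{lem:hilbert}, applied in $\bbL$ with $\gamma=\pi_{i}$, gives
$\tau_{i}(u)>0$ for $i<t$. Thus $\cN\cU_{\bbK} \subseteq V$.

The index $\left[ \cU_{\bbL}:\cN\cU_{\bbK} \right]$ is a power of $2$, because
$\cN\cU_{\bbK}$ contains $\cU_{\bbL}^{2}$. The second expression in
Lemma~\ref{lem:chevalley} is an integer and $h(\bbL)$ is odd, so this index is at
most $2^{t-1}$. Therefore $\cN\cU_{\bbK}=V$.

Consider the map $\bbF_{2}^{2m} \rightarrow \bbF_{2}^{m}$ that adds the two
coordinates above each $\tau_{i}$. It sends the signatures of $\cU_{\bbK}$ onto those
of $V$, which form a space of dimension $m-t+1$. Its kernel has dimension $m$ and
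consists of the signatures in $\bbK$ of the units of $\bbL$. Hence $s(\bbK)=2m-t+1$.

If $t=1$, then $\cN\cU_{\bbK}=\cU_{\bbL}$, and the first expression in
Lemma~\ref{lem:chevalley} is odd. An involution of a non-trivial abelian $2$-group
fixes an element of order $2$, so $h(\bbK)$ is odd. As $s(\bbK)=2m$,
equation~\eqref{eq:narrow} gives $h^{+}(\bbK)=h(\bbK)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper} and Corollary~\ref{cor:all}}

Theorem~\ref{thm:upper} follows from Lemma~\ref{lem:quadratic} with $m=n/2$ and
$t=n-s+1$.

By Theorems~\ref{thm:main} and \ref{thm:upper}, to prove Corollary~\ref{cor:all} it
suffices to find a totally real field of degree $n/2$ with odd narrow class number.
The case $t=1$ of Lemma~\ref{lem:quadratic} allows us to double the degree of such a
field. So we need one only in each odd degree $d \leq 15$.

For $d=1$, take $\bbQ$. For $d=3,5,7,9,11,13,15$, let $\bbL$ be the subfield of
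degree $d$ of $\bbQ \left( \zeta_{p} \right)$, where $p=7,11,43,19,23,53,31$,
respectively. Each such $\bbL$ is totally real, since it is abelian of odd degree.
The class numbers of these cyclotomic fields are $1,1,211,1,3,4889,9$ (see the tables
in \cite{Wash}), and all are odd.

Suppose that $h^{+}(\bbL)$ were even. Then $\bbL$ would have a quadratic extension
unramified at all finite primes. It could not lie in $\bbQ \left( \zeta_{p} \right)$,
which is totally ramified over $\bbL$ above $p$. Its compositum with the totally
complex field $\bbQ \left( \zeta_{p} \right)$ would thus be an everywhere unramified
quadratic extension of that field, whose class number is odd. This contradiction shows
that $h^{+}(\bbL)$ is odd, and Corollary~\ref{cor:all} follows.

\end{document}
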